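\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bigO}{\mathcal O}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title{The thinned and conditioned Circular Unitary Ensemble\\
without Riemann--Hilbert analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Delete each eigenvalue of an $n\times n$ Haar unitary matrix independently with
probability $e^{-xn}$. Charlier and Claeys found the large $n$ behaviour of the
probability that no eigenvalue survives on a given arc, and the macroscopic and
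microscopic limits of the spectrum conditioned on this event. We give elementary
proofs of their three theorems. The gap probability follows from two
inequalities. The limits in the conditional ensemble, including the sine, Bessel
and Airy kernels, follow from one exact $2\times2$ differential system and the
reality of the zeros of its solution.
\end{abstract}

\section{Introduction}

Bohigas and Pato \cite{BP} proposed to model spectra with missing levels by
deleting eigenvalues of a random matrix at random. For the Circular Unitary
Ensemble (CUE), this model was studied by Charlier and Claeys \cite{CC}. Their
main results concern a removal probability which is exponentially small in the
size of the matrix. In this regime, conditioning on a gap in the thinned spectrum
splits the full spectrum into two arcs. The purpose of this paper is to prove
these results by simpler means. We first recall the two models.

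\paragraph{The thinned ensemble.}
Fix $L\in(0,\pi)$ and let $\gamma=\{e^{i\theta}:|\theta|\le L\}$. We identify
functions and measures on the unit circle with $2\pi$-periodic ones on
$\mathbb R$, and integrals without limits are over one period. Let $f=1$ on
$\gamma$ and $f=s$ on the complementary arc $\gamma^c$. If each CUE eigenvalue is
deleted independently with probability $s$, the probability that none survives on
$\gamma^c$ is the Toeplitz determinant
\begin{equation}\label{Dn}
D_n(s,L)=\det\Big(\int e^{i(j-k)\theta}f(\theta)\frac{d\theta}{2\pi}\Big)_{j,k=1}^n
=\frac1{n!}\int\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2
\prod_{j=1}^nf(\theta_j)\frac{d\theta_j}{2\pi}.
\end{equation}

\paragraph{The conditional ensemble.}
Given this event, the joint density of all $n$ eigenvalues is proportional to the
last integrand. They form a determinantal process with kernel
\[
K_n(e^{i\theta},e^{it})=\frac{\sqrt{f(\theta)f(t)}}{2\pi}
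\sum_{k=0}^{n-1}\frac{\phi_k(e^{i\theta})\overline{\phi_k(e^{it})}}{h_k},
\]
where $\phi_k$ is the monic orthogonal polynomial of degree $k$ for
$f\,d\theta/2\pi$ and $h_k$ is its squared norm. We write $\mu_{n,s,L}$ for the
mean eigenvalue distribution, whose density is
$\psi_{n,s,L}(\theta)=\frac1nK_n(e^{i\theta},e^{i\theta})$. We write
$\nu_{n,s,L}$ for the normalized zero counting measure of $\phi_n$, and
$\mathcal N$ for the number of eigenvalues on $\gamma^c$ in the conditional
ensemble.

\paragraph{Earlier work and method.}
The proofs in \cite{CC} rest on a steepest descent analysis of a Riemann--Hilbert
problem. It requires the equilibrium measure found in \cite{CC15}, a global
parametrix built from theta functions on a surface of genus one, and Airy and
modified Bessel parametrices at the four edges. For the determinant alone there
is a second route. Kryvonos and Saff \cite{KS} treat an equivalent limit by
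combining the large deviation principle of Hiai and Petz \cite{HP}, Varadhan's
lemma and a constrained energy problem. Our proof for the determinant is a
pared-down form of the classical Coulomb gas argument, for which see
\cite{Johansson,HP}. It needs neither large deviation theory nor the theory of
equilibrium measures.

Energy estimates of this kind do not reach the correlation kernel. For the kernel
we use the linear differential system satisfied by $\phi_n$. Such systems are
well known, see Tracy and Widom \cite{TW} and Forrester and Witte \cite{FW}. Their
use in asymptotics goes back at least to Nuttall \cite{Nuttall}. Limits of the
associated Riccati equation are taken in \cite{MRS}, and Bornemann
\cite{Bornemann} obtains the limiting kernels of the classical ensembles by
rescaling differential operators.

Outside the classical cases, this approach meets two obstacles: the system
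contains unknown parameters, and it determines the kernel only up to a factor.
Our contribution is to remove both. The factor is fixed by the
Chebyshev--Markov--Stieltjes inequalities, a tool familiar in universality
theory \cite{LL,SimonCD}. Only one of the parameters matters, and we find it to
within $\bigO(n^{-1}\log n)$ by integrating along three sides of a rectangle. The
others are merely bounded and never have to be computed. This is why no theta
function appears.

\section{Statement of results}

Let $x_c=-2\log\tan\frac L4$. For $0\le x\le x_c$, let $T\in[0,\pi-L]$ solve
\begin{equation}\label{defT}
\frac1\pi\int_{[-L,L]\cup[\pi-T,\pi+T]}
\log\left|\frac{1+e^{i\theta}}{1-e^{i\theta}}\right|
\sqrt{\frac{\cos\theta+\cos T}{\cos\theta-\cos L}}\,d\theta=x.
\end{equation}
Proposition \ref{prop:U} shows that there is exactly one solution. Let
$\mu_{x,L}$ be the measure on $[-L,L]\cup[\pi-T,\pi+T]$ with density
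$\psi_{x,L}$, and $\Omega_{x,L}$ its mass on $\gamma^c$:
\[
\psi_{x,L}(\theta)=\frac1{2\pi}\sqrt{\frac{\cos\theta+\cos T}{\cos\theta-\cos L}},
\qquad \Omega_{x,L}=\int_{\pi-T}^{\pi+T}\psi_{x,L}(\theta)\,d\theta .
\]
The three theorems below are Theorems 2.1, 2.5 and 2.8 of \cite{CC}.

\subsection{Asymptotics for the gap probability}

\begin{theorem}\label{thm:det}
For $0\le x\le x_c$,
\[
\lim_{n\to\infty}\frac1{n^2}\log D_n(e^{-xn},L)=-\int_0^x\Omega_{\xi,L}\,d\xi .
\]
\end{theorem}

\subsection{Asymptotics in the conditional ensemble}

\begin{theorem}\label{thm:macro}
Let $s=e^{-xn}$ with $0<x<x_c$, and let $n\to\infty$.
\begin{enumerate}
\item Both $\mu_{n,s,L}$ and $\nu_{n,s,L}$ tend weakly to $\mu_{x,L}$. Also
$\psi_{n,s,L}\to\psi_{x,L}$ uniformly on compact subsets of
$[-\pi,\pi]\setminus\{\pm L,\pm(\pi-T)\}$, where $\psi_{x,L}=0$ off the support.
\item $\frac1n\mathbb E\,\mathcal N\to\Omega_{x,L}$ and $\frac1n\Var\mathcal N\to0$.
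\end{enumerate}
\end{theorem}

The local limits involve the kernels
\begin{gather*}
\mathcal K^{\sin}(u,v)=\frac{\sin\pi(u-v)}{\pi(u-v)},\qquad
\mathcal K^{\rm Ai}(u,v)=\frac{\Ai(u)\Ai'(v)-\Ai'(u)\Ai(v)}{u-v},\\
\mathcal K^{\rm Be}(u,v)=
\frac{J_0(\sqrt u)\sqrt vJ_0'(\sqrt v)-J_0(\sqrt v)\sqrt uJ_0'(\sqrt u)}{2(u-v)}.
\end{gather*}

\begin{theorem}\label{thm:kernel}
Let $s=e^{-xn}$ with $0<x<x_c$, and let $n\to\infty$.
\begin{enumerate}
\item For $\theta$ interior to the support of $\mu_{x,L}$, $c=\psi_{x,L}(\theta)$
and $u,v\in\mathbb R$,
\[
\frac1{cn}K_n\big(e^{i(\theta+\frac u{cn})},e^{i(\theta+\frac v{cn})}\big)
\to e^{i\frac{u-v}{2c}}\,\mathcal K^{\sin}(u,v).
\]
\item For $c=\sqrt{\frac{\cos L+\cos T}{\sin L}}$ and $u,v>0$,
\[
\frac1{(cn)^2}K_n\Big(e^{\pm i(L-\frac u{(cn)^2})},e^{\pm i(L-\frac v{(cn)^2})}\Big)
\to\mathcal K^{\rm Be}(u,v).
\]
\item For $c=\sqrt{\frac{\sin T}{4(\cos L+\cos T)}}$ and $u,v\in\mathbb R$,
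\[
\frac{e^{\mp i\frac{n^{1/3}}{2c^{2/3}}(u-v)}}{(cn)^{2/3}}
K_n\Big(e^{\pm i(-\pi+T+\frac u{(cn)^{2/3}})},e^{\pm i(-\pi+T+\frac v{(cn)^{2/3}})}\Big)
\to\mathcal K^{\rm Ai}(u,v).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{CC} the constants $c$ are written with $z_0=e^{iL}$ and
$z_1=e^{i(\pi-T)}$. They agree with ours because
$|z_0-z_1||z_0-\overline{z_1}|=2(\cos L+\cos T)$. The phase factor in part 3 is
printed there with the upper sign at both edges. It has to be conjugated at the
second edge, since $K_n(\bar z,\bar w)=\overline{K_n(z,w)}$. This does not affect
the correlation functions.
\end{remark}

\begin{remark}
The Riemann--Hilbert analysis also yields strong asymptotics for $\phi_n$, and
with them the location of its zeros away from the circle. These are not part of
the three theorems, and we neither use nor recover them.
\end{remark}

\subsubsection*{Outline}
Section \ref{sec:det} contains the whole proof of Theorem \ref{thm:det}. In
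Section \ref{sec:ode} we derive and analyse the differential system. Theorems
\ref{thm:macro} and \ref{thm:kernel} are deduced in Section \ref{sec:proofs}. No
result of \cite{CC} or \cite{CC15} is used.

\section{The limiting measure and the gap probability}\label{sec:det}

\subsection{The potential}

Let $\HH=\{\theta:\Im\theta>0\}$, and for real $\tau$ put
\[
\Delta(\theta)=\cos\theta-\cos L,\qquad
q_\tau(\theta)=\frac{\cos\theta+\tau}{\cos\theta-\cos L}
=1+\frac{\tau+\cos L}{\Delta(\theta)}.
\]
Suppose that $\tau=\cos T$ for some $T\in[0,\pi-L]$. In $\HH$ we have
$\cos\theta\notin[-1,1]$, so $q_\tau\notin(-\infty,0]$. The principal root
$\sqrt{q_\tau}$ is therefore analytic in $\HH$, with positive real part. Define
\[
U_\tau(\theta)=\Im\int_0^\theta\sqrt{q_\tau(t)}\,dt,\qquad X(\tau)=U_\tau(\pi),
\qquad d\sigma_\tau(t)=\frac1{2\pi}\sqrt{\max(q_\tau(t),0)}\,dt ,
\]
with the path of integration in $\HH$. The function $U_\tau$ is continuous on
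$\overline\HH$.

\begin{proposition}\label{prop:U}
The measure $\sigma_\tau$ has mass $1$, and
\begin{align}
\sqrt{q_\tau(\theta)}&=\int\frac{e^{it}+e^{i\theta}}{e^{it}-e^{i\theta}}\,d\sigma_\tau(t),
&&\theta\in\HH,\label{schwarz}\\
U_\tau(\theta)&=2\int\log\left|\frac{\sin\frac{\theta-t}2}{\sin\frac t2}\right|d\sigma_\tau(t),
&&\theta\in\overline\HH.\label{pot}
\end{align}
On $\mathbb R$, the function $U_\tau$ is even and periodic. It vanishes on
$[0,L]$, increases strictly on $[L,\pi-T]$, and equals $X(\tau)$ on
$[\pi-T,\pi]$. The map $X:[-\cos L,1]\to[0,x_c]$ is an increasing bijection whose
inverse is locally Lipschitz on $(0,x_c]$. Equation \eqref{defT} reads
$X(\cos T)=x$.
\end{proposition}

\begin{proof}
As a function of $z=e^{i\theta}$, $\sqrt{q_\tau}$ is analytic in the unit disk and
equals $1$ at $z=0$. It is continuous up to the circle, apart from singularities
$\bigO(|z-e^{\pm iL}|^{-1/2})$. Schwarz's integral formula gives \eqref{schwarz},
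and $z=0$ gives the mass. The integrand in \eqref{schwarz} is
$i\cot\frac{\theta-t}2$, so the two sides of \eqref{pot} differ by a constant in
$\HH$. This persists on $\mathbb R$ by monotone convergence, and both sides vanish
at $0$. Formula \eqref{pot} gives the symmetries of $U_\tau$ and, at $\theta=\pi$,
the last assertion.

For $0<\Re\theta<\pi$ we have $\Im q_\tau\ge0$. Hence
$U_\tau'=\sqrt{\max(-q_\tau,0)}$ on $(0,\pi)$, which gives the shape of $U_\tau$
and
\[
X(\tau)=\int_L^\pi\sqrt{\frac{\max(\cos\theta+\tau,0)}{\cos L-\cos\theta}}\,d\theta .
\]
Thus $X$ is continuous and strictly increasing, and $X(-\cos L)=0$. The
substitution $v=\sin\frac\theta2$ gives
$X(1)=2\operatorname{arccosh}(1/\sin\frac L2)=x_c$. Finally, comparing the
integrands on $[L,\pi-T]$ gives
$X(\tau')-X(\tau)\ge\frac14(\pi-T-L)(\tau'-\tau)$ for $\tau<\tau'\le1$.
\end{proof}

From now on $T$ solves \eqref{defT}. We write $U=U_{\cos T}$, $q=q_{\cos T}$,
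$\mu_x=\mu_{x,L}=\sigma_{\cos T}$ and $\Omega_x=\Omega_{x,L}$. We also write
$f=e^{-nV}$, so that $V=0$ on $\gamma$ and $V=x$ on $\gamma^c$. By the
proposition,
\begin{equation}\label{EL}
U\le V\ \text{on }\mathbb R,\qquad U=V\ \ \mu_x\text{-a.e.},\qquad
U(\theta)<x\ \text{for }L<|\theta|<\pi-T.
\end{equation}

\subsection{Proof of Theorem \ref{thm:det}}

For $y\ge0$ let $G_y(\theta)=\log|1-e^{i\theta-y}|$, and set
\[
\mathcal E_x=-\iint G_0(\theta-t)\,d\mu_x(\theta)d\mu_x(t),\qquad
I(x)=\mathcal E_x+x\Omega_x,\qquad \ell=-2\int G_0\,d\mu_x .
\]
Formula \eqref{pot} says that $2\int G_y(\theta-t)\,d\mu_x(t)=U(\theta+iy)-y-\ell$.
Taking $y=0$ and integrating against $\mu_x$, we get $I(x)=\ell-\mathcal E_x$. By
\eqref{Dn},
\[
n!\,D_n=\int e^{H}\prod_j\frac{d\theta_j}{2\pi},\qquad
H=\sum_{j\ne k}G_0(\theta_j-\theta_k)-n\sum_jV(\theta_j).
\]

\emph{Lower bound.} For any $\xi\in[0,x_c]$, Jensen's inequality with respect to
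$\mu_\xi^{\otimes n}$ gives
\begin{equation}\label{lower}
\log(n!\,D_n)\ge-n(n-1)\mathcal E_\xi-n^2x\Omega_\xi-n\int\log(2\pi\psi_{\xi,L})\,d\mu_\xi .
\end{equation}
The right side is $-n^2\big(I(\xi)+(x-\xi)\Omega_\xi\big)+\bigO(n)$.

\emph{Upper bound.} Let $y>0$. Since
$G_y(\theta)=-\sum_{k\ge1}k^{-1}e^{-ky}\cos k\theta$, we have
$\iint G_y(\theta-t)\,d\omega(\theta)d\omega(t)\le0$ for
$\omega=\sum_j\delta_{\theta_j}-n\mu_x$. Expand this inequality, and use
$G_0\le G_y+y/2$ in the off-diagonal sum and in the double integral against
$\mu_x$. The result is
\[
\sum_{j\ne k}G_0(\theta_j-\theta_k)\le
n\sum_jU(\theta_j+iy)+n^2(\mathcal E_x-\ell)-nG_y(0).
\]
Take $y=1/n$. By \eqref{EL} and the continuity of $U$, we obtain
$H\le-n^2I(x)+o(n^2)$ uniformly in $\theta_1,\dots,\theta_n$.

With \eqref{lower} for $\xi=x$, this proves $n^{-2}\log D_n\to-I(x)$. For general
$\xi$, \eqref{lower} then gives $I(x)\le I(\xi)+(x-\xi)\Omega_\xi$. Exchanging $x$
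and $\xi$, we find
\[
(x-\xi)\Omega_x\le I(x)-I(\xi)\le(x-\xi)\Omega_\xi .
\]
So $\Omega$ is non-increasing, and summation over fine partitions gives
$I(x)-I(0)=\int_0^x\Omega_\xi\,d\xi$. Since $\mu_0$ is uniform, $I(0)=0$. \qed

\section{Differential equation analysis for $0<x<x_c$}\label{sec:ode}

\subsection{Real form of the kernel}

Since $f$ is even, $\phi_n$ has real coefficients. Let
$\phi_n^*(z)=z^n\phi_n(1/z)$. We use two classical facts
\cite[Theorems 1.7.1 and 2.2.7]{Simon}: the zeros of $\phi_n$ lie in $|z|<1$, and
\[
\sum_{k=0}^{n-1}\frac{\phi_k(z)\overline{\phi_k(w)}}{h_k}
=\frac{\phi_n^*(z)\overline{\phi_n^*(w)}-\phi_n(z)\overline{\phi_n(w)}}{h_n(1-z\bar w)}.
\]
Write
\[
E(\theta)=\frac{e^{-in\theta/2}\phi_n(e^{i\theta})}{\sqrt{\pi h_n}}
=A_0(\theta)+iB_0(\theta),\qquad
Y=\begin{pmatrix}A\\B\end{pmatrix}
=\begin{pmatrix}\lambda A_0\\ \lambda^{-1}B_0\end{pmatrix}.
\]
Here $A_0$ is even, $B_0$ is odd, and both are entire and real on $\mathbb R$. The
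number $\lambda=\lambda_n>0$ will be chosen below. Note that $\int|E|^2f\,d\theta=2$.
The Christoffel--Darboux formula above becomes
\begin{equation}\label{CD}
K_n(e^{i\theta},e^{it})=e^{i(n-1)\frac{\theta-t}2}\sqrt{f(\theta)f(t)}\,K(\theta,t),
\qquad K(\theta,t)=\frac{\det(Y(t),Y(\theta))}{2\sin\frac{\theta-t}2}.
\end{equation}
The real kernel $K$ is the reproducing kernel, in $L^2(f\,d\theta)$, of the span
$\mathcal T_n$ of the functions $e^{ik\theta}$,
$k=-\frac{n-1}2,\dots,\frac{n-1}2$. We put
\[
R(\theta)=K(\theta,\theta)=AB'-A'B .
\]
On $\mathbb R$ we have $R>0$, and hence $Y\neq0$.

The quotient $\phi_n/\phi_n^*$ is a Blaschke product of degree $n$, so it takes
each unimodular value at exactly $n$ points of the circle. Every non-trivial real
combination $F$ of $A$ and $B$ is therefore a multiple of
$\prod_{k=1}^n\sin\frac{\theta-t_k}2$, with $t_k$ real and distinct modulo $2\pi$.
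For $y=\Im\theta>0$ it follows that
\begin{equation}\label{realzeros}
W_F:=\frac{2iF'}{nF}\quad\text{satisfies}\quad \Re W_F>0,\quad |W_F|\le\coth\frac y2,
\end{equation}
and that $|F(\Re\theta)|\le|F(\theta)|$. Moreover, the function
\begin{equation}\label{m}
m=\frac BA=\frac i{\lambda^2}\,\frac{\phi_n^*-\phi_n}{\phi_n^*+\phi_n}
\end{equation}
maps $\HH$ to $\HH$. By the Schwarz--Pick lemma, $|m'/m|\le1/y$.

\subsection{The differential system}

\begin{proposition}\label{prop:ode}
For a suitable choice of $\lambda$,
\begin{equation}\label{ode}
Y'=nMY,\qquad
M=\begin{pmatrix}p_0\sin\theta/\Delta&-p_1-p_2/\Delta\\
p_3+p_4/\Delta&-p_0\sin\theta/\Delta\end{pmatrix},
\end{equation}
where the real numbers $p_0,\dots,p_4$ are bounded in $n$. Furthermore,
\begin{equation}\label{tau}
4\det M=q_{\tau_n},\qquad\text{where}\quad
\tau_n+\cos L=\frac{4(1-s)R(L)\sin L}{n^2}>0,
\end{equation}
and for $F\in\{A,B\}$,
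\begin{equation}\label{riccati}
|W_F^2-q_{\tau_n}|\le\frac{2|W_F|+4|M_{11}|}{n\Im\theta},\qquad\theta\in\HH.
\end{equation}
\end{proposition}

\begin{proof}
The function $e^{i\theta/2}(E'-\frac{in}2E)$ lies in $\mathcal T_n$, while
$e^{i\theta/2}E$ is orthogonal to $\mathcal T_n$. Since $\mathcal T_n$ is closed
under differentiation and conjugation, the reproducing property gives
\[
e^{i\theta/2}\Big(E'-\frac{in}2E\Big)(\theta)
=\int\partial_t\big[K(\theta,t)e^{it/2}E(t)\big]f(t)\,dt
=(1-s)\Big[K(\theta,t)e^{it/2}E(t)\Big]_{t=-L}^{t=L}.
\]
Put $a+ib=\sqrt{1-s}\,E(L)$. By \eqref{CD} this reads
\[
E'-\tfrac{in}2E=\tfrac12\big(\cot\tfrac{\theta-L}2-i\big)(aB_0-bA_0)(a+ib)
-\tfrac12\big(\cot\tfrac{\theta+L}2-i\big)(aB_0+bA_0)(a-ib).
\]
The difference of the two cotangents is $-2\sin L/\Delta$ and their sum is
$-2\sin\theta/\Delta$. Hence
\begin{equation}\label{odeE}
E'=\frac{in}2E-\frac{\sin L}\Delta(a^2B_0-ib^2A_0)
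+ab\Big(\frac{\sin\theta}\Delta+i\Big)(A_0-iB_0).
\end{equation}
Divide by $A_0-iB_0=E(-\theta)$ and let $\theta\to+i\infty$. This gives
$ab=-\frac n2\phi_n(0)$, so $\alpha=\frac n2-ab$ and $\beta=\frac n2+ab$ are
positive. The real and imaginary parts of \eqref{odeE} on $\mathbb R$ give
\eqref{ode}, with
\[
n(p_0,p_1,p_2,p_3,p_4)=
\big(ab,\ \lambda^2\alpha,\ \lambda^2a^2\sin L,\ \lambda^{-2}\beta,\ \lambda^{-2}b^2\sin L\big).
\]
In particular $|p_0|<\frac12$ and $p_1,\dots,p_4\ge0$. Substituting, and using
$\sin^2L-\sin^2\theta=\Delta(\Delta+2\cos L)$, we find
\begin{align*}
n^2\det M&=\frac{n^2}4+\frac{\sin L}\Delta\big(\beta a^2+\alpha b^2+2a^2b^2\cot L\big),\\
R&=\beta A_0^2+\alpha B_0^2+
\frac{(bA_0-aB_0)^2\sin L+2abA_0B_0(\sin L-\sin\theta)}\Delta .
\end{align*}
As $\theta\to L$, the second line gives
$(1-s)R(L)=\beta a^2+\alpha b^2+2a^2b^2\cot L$. This proves \eqref{tau}.

Now let $w=A'/(nA)$ and $\tilde w=B'/(nB)$. By \eqref{ode},
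\begin{equation}\label{ww}
w-M_{11}=M_{12}\,m,\qquad \tilde w+M_{11}=M_{21}/m .
\end{equation}
Multiply these identities and take $\theta=i$, where $\Delta(i)>0$. By
\eqref{realzeros} and the bound on $p_0$, the product
$(p_1+p_2/\Delta(i))(p_3+p_4/\Delta(i))$ is bounded in $n$. We choose $\lambda$ so
that its two factors are equal. Then all the $p_j$ are bounded.

The product of the identities \eqref{ww} can also be written in either of the forms
\[
w^2+\det M=(w-M_{11})(w-\tilde w),\qquad
\tilde w^2+\det M=(\tilde w+M_{11})(\tilde w-w).
\]
Since $n|w-\tilde w|=|m'/m|\le1/\Im\theta$, this proves \eqref{riccati}.
\end{proof}

Thus every subsequence has a further subsequence along which $M$ converges to a
matrix $M_\infty$ of the same form. In particular, $\tau_n$ is bounded.

\subsection{Normalization of local limits}

All local limits will arise in the same way. Suppose that
$Z_n(u)=C_nY(\theta_n+\epsilon_nu)$ converges to $Z(u)$ locally uniformly on
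$\mathbb C$, where the $C_n$ are real matrices and $\epsilon_n\to0$. By \eqref{CD}
and the maximum principle,
\begin{equation}\label{local}
(\det C_n)\,\epsilon_nK(\theta_n+\epsilon_nu,\theta_n+\epsilon_nv)
\to\frac{\det(Z(v),Z(u))}{u-v}
\end{equation}
locally uniformly on $\mathbb C^2$. The next result shows that we need not know
$\det C_n$.

\begin{proposition}\label{prop:norm}
Let $\mathcal K$ be $\mathcal K^{\sin}$ or $\mathcal K^{\rm Ai}$. Suppose that,
along a subsequence, $0<\epsilon_n\to0$, the real numbers $\theta_n$ tend to
$\theta_*\not\equiv\pm L\pmod{2\pi}$, and
\[
\rho_n\,\epsilon_nf(\theta_n)K(\theta_n+\epsilon_nu,\theta_n+\epsilon_nv)\to\mathcal K(u,v)
\]
locally uniformly on $\mathbb C^2$, for some real $\rho_n$. Then $\rho_n\to1$.
\end{proposition}

\begin{proof}
Given $t_0\in\mathbb R$, let $\dots<t_{-1}<t_0<t_1<\dots$ be the zeros of
$\det(Y(t_0),Y(\cdot))$, so that $t_{k+n}=t_k+2\pi$. We first prove the
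Chebyshev--Markov--Stieltjes inequalities
\begin{equation}\label{CMS}
\sum_{j<k<l}\frac1{R(t_k)}\le\int_{t_j}^{t_l}f\,d\theta
\le\sum_{j\le k\le l}\frac1{R(t_k)},\qquad 0<l-j<n,
\end{equation}
by adapting the classical argument to the circle.

Let $\mathcal P$ be the space of real trigonometric polynomials of degree at most
$n-1$. The vectors $Y(t_k)$ are all parallel, so the functions
$K(\cdot,t_k)/\sqrt{R(t_k)}$, $1\le k\le n$, are an orthonormal basis of
$\mathcal T_n$. Each element of $\mathcal P$ is a sum of products of two elements
of $\mathcal T_n$. Parseval's identity therefore gives
\begin{equation}\label{quad}
\int Pf\,d\theta=\sum_{k=1}^n\frac{P(t_k)}{R(t_k)},\qquad P\in\mathcal P .
\end{equation}
Let $S_j(\theta)=\lfloor(\theta-t_j)/2\pi\rfloor$. A non-zero element of
$\mathcal P$ has at most $2n-2$ zeros per period. Hence some
$Q_j^+\in\frac\theta{2\pi}+\mathcal P$ satisfies the $2n-1$ conditions
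\[
Q_j^+(t_k)=0\quad(j\le k<j+n),\qquad (Q_j^+)'(t_k)=0\quad(j<k<j+n).
\]
Its derivative has $n-1$ prescribed zeros, and Rolle's theorem gives $n-1$ more,
which alternate with them. These are all its zeros, and they are simple. Since
$Q_j^+(t_{j+n})=1$, the points $t_{j+n-1},\dots,t_{j+1}$ are the local minima. So
$Q_j^+\ge S_j$, with equality at every $t_k$. By reflection, there is also
$Q_j^-\in\frac\theta{2\pi}+\mathcal P$ with $Q_j^-\le S_j$ and
$Q_j^-(t_k)=S_j(t_k-0)$. Now $S_j-S_l$ is the periodic indicator of $[t_j,t_l)$,
and it lies between $Q_j^--Q_l^+$ and $Q_j^+-Q_l^-$. Applying \eqref{quad} to
these two elements of $\mathcal P$ gives \eqref{CMS}.

Let $u_0>u_1>\dots$ be the non-positive zeros of $\sin\pi u$, respectively of
$\Ai(u)$, and take $t_0=\theta_n+\epsilon_nu_0$. The function
$(u-u_0)\mathcal K(u,u_0)$ is a non-zero multiple of $\sin\pi u$, respectively
$\Ai(u)$. By Hurwitz's theorem, $(t_{-k}-\theta_n)/\epsilon_n\to u_k$ for each
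$k\geq0$. Since $f$ is constant near $\theta_*$, \eqref{CMS} shows that every limit
point $r\in[0,\infty]$ of $1/\rho_n$ satisfies
\[
\sum_{k=1}^{l-1}\frac1{\mathcal K(u_k,u_k)}\le r\,(u_0-u_l)
\le\sum_{k=0}^l\frac1{\mathcal K(u_k,u_k)},\qquad l\ge1.
\]
In the sine case, $u_k=-k$ and $\mathcal K(u_k,u_k)=1$. In the Airy case,
$u_k\sim-(3\pi k/2)^{2/3}$ and
$\mathcal K(u_k,u_k)=\Ai'(u_k)^2\sim\pi^{-1}(3\pi k/2)^{1/3}$, see
\cite[\S9.9]{NIST}. In each case both sums are asymptotic to $u_0-u_l$ as
$l\to\infty$. Hence $r=1$.
\end{proof}

\subsection{Behaviour in the bulk}

\begin{proposition}\label{prop:bulk}
Suppose that, along a subsequence, $\tau_n\to\tau$ and the real numbers $\theta_n$
tend to $\theta_*\not\equiv\pm L$, with $q_\tau(\theta_*)>0$. Let
$c=\sqrt{q_\tau(\theta_*)}/2\pi$. Then
\begin{equation}\label{sine}
\frac{f(\theta_n)}{cn}K\Big(\theta_n+\frac u{cn},\theta_n+\frac v{cn}\Big)
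\to\mathcal K^{\sin}(u,v)
\end{equation}
locally uniformly, and for $F\in\{A,B\}$,
\begin{equation}\label{size}
\tfrac2n\log|F(\theta_n+i/n)|=V(\theta_*)+\bigO(1/n).
\end{equation}
\end{proposition}

\begin{proof}
It is enough to prove both claims along a further subsequence of any given
subsequence. So assume that $M\to M_\infty$ and $Y(\theta_n)/|Y(\theta_n)|\to Z_0$.
The real matrix $N=M_\infty(\theta_*)/(\pi c)$ has trace $0$ and determinant $1$.
Hence $N^2=-\mathrm{Id}$ and $d:=\det(Z_0,NZ_0)\ne0$. By \eqref{ode} and continuous
dependence on the coefficients,
\[
\frac{Y(\theta_n+\frac u{cn})}{|Y(\theta_n)|}\to
Z(u)=e^{\pi uN}Z_0=\cos(\pi u)Z_0+\sin(\pi u)NZ_0
\]
locally uniformly on $\mathbb C$. We have $\det(Z(v),Z(u))=d\sin\pi(u-v)$. So
\eqref{local} and Proposition \ref{prop:norm} give
$\pi d\,f(\theta_n)|Y(\theta_n)|^2\to1$ and \eqref{sine}. Each component of $Z$ is a
non-zero real combination of $\cos\pi u$ and $\sin\pi u$, so it does not vanish at
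$u=ic$. This gives \eqref{size}.
\end{proof}

\subsection{Determination of $\tau_n$}

\begin{proposition}\label{prop:global}
We have $\tau_n=\cos T+\bigO(n^{-1}\log n)$. For $F\in\{A,B\}$, locally uniformly in
$\HH$,
\begin{equation}\label{outer}
W_F\to\sqrt q,\qquad \tfrac2n\log|F|\to U .
\end{equation}
\end{proposition}

\begin{proof}
Take a subsequence along which $\tau_n\to\tau$. By \eqref{tau}, $\tau\ge-\cos L$.
By \eqref{realzeros} and \eqref{riccati}, $W_F^2\to q_\tau$ locally uniformly in
$\HH$. As $W_F$ has no zeros there, Hurwitz's theorem shows that $q_\tau$ has none,
which forces $\tau\le1$. Since $\Re W_F>0$, we get $W_F\to\sqrt{q_\tau}$. We will
use that the increment of $\frac2n\log|F|$ along a path in $\HH$ is
$\Im\int W_F\,d\theta$.

Let $\theta_*\in\{0,\pi\}$ satisfy $q_\tau(\theta_*)>0$. On the segment
$\theta_*+iy$, $1/n\le y\le1$, the functions $M_{11}$ and $q_{\tau_n}$ are uniformly
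bounded, and $q_{\tau_n}$ is bounded below by a positive constant for large $n$.
There \eqref{riccati} gives first $W_F=\bigO(1)$ and then, since $\Re W_F>0$,
$W_F=\sqrt{q_{\tau_n}}+\bigO(1/(ny))$. Integrating and using \eqref{size}, we obtain
\begin{equation}\label{vertical}
\frac2n\log|F(\theta_*+i)|=V(\theta_*)+\int_0^1\sqrt{q_{\tau_n}(\theta_*+iy)}\,dy
+\bigO\Big(\frac{\log n}n\Big).
\end{equation}
This applies to $\theta_*=0$, because $q_\tau(0)\ge1$. Hence
$\frac2n\log|F|\to U_\tau$ at the point $i$, and therefore locally uniformly in $\HH$.

Next we show that it applies to $\theta_*=\pi$. The product $AB=A_0B_0$ is a
trigonometric polynomial of degree $n$, and
$s\int|AB|\,d\theta\le\frac12\int|E|^2f\,d\theta=1$. Bounding its coefficients, we
get $|AB(\pi+iy)|\le(2n+1)e^{n(x+y)}$. Thus $U_\tau(\pi+iy)\le x+y$ for all $y>0$,
and so $X(\tau)\le x<x_c$. It follows that $\tau<1$, that is, $q_\tau(\pi)>0$.

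On the segment from $i$ to $\pi+i$, \eqref{riccati} gives
$W_F=\sqrt{q_{\tau_n}}+\bigO(1/n)$. Subtract the two instances of \eqref{vertical},
and compute $X(\tau_n)=\Im\int_0^\pi\sqrt{q_{\tau_n}}\,d\theta$ along the path
$0\to i\to\pi+i\to\pi$. The result is
\begin{equation}\label{Xtau}
X(\tau_n)=V(\pi)-V(0)+\bigO(n^{-1}\log n)=x+\bigO(n^{-1}\log n).
\end{equation}
Hence every limit point $\tau$ equals $\cos T$, and the argument applies to the
full sequence. This proves \eqref{outer}. The rate for $\tau_n$ follows from
\eqref{Xtau}, since $X^{-1}$ is Lipschitz near $x$.
\end{proof}

\section{Proofs of the results on the conditional ensemble}\label{sec:proofs}

Sections \ref{sec:zeros} and \ref{sec:density} prove Theorem \ref{thm:macro}. The
remaining subsections prove Theorem \ref{thm:kernel}.

\subsection{The zero counting measure}\label{sec:zeros}

Take a subsequence along which $\nu_{n,s,L}\to\nu$ on the closed unit disk,
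$M\to M_\infty$, and $\lambda^{-2}$ converges in $[0,\infty]$. We must show that
$\nu=\mu_x$.

Regard $m$ as a function of $z=e^{i\theta}$. These functions map the disk into
$\HH$, so they form a normal family. By \eqref{ww} and \eqref{outer}, they converge
locally uniformly in the disk to
\[
m_\infty=\frac{-\frac i2\sqrt q-M_{\infty,11}}{M_{\infty,12}} .
\]
The denominator is not identically zero, because $\det M_\infty>0$ at $\theta=0$.
As $x>0$, the function $q$ has simple poles, so $\sqrt q$ is not rational in $z$.
Hence $m_\infty$ is not constant. By \eqref{m}, the zeros of $\phi_n$ are those of
$m-i\lambda^{-2}$. By Hurwitz's theorem, their number in any disk $|z|\le r<1$
stays bounded. So $\nu$ is supported on the unit circle.

We have $E(-\theta)=\lambda^{-1}A\,(1-i\lambda^2m)$. The last factor has positive
real part in $\HH$, so its logarithmic derivative is at most $1/\Im\theta$ in
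modulus. Since $E(-\theta)$ is a multiple of $e^{-in\theta/2}\phi_n^*(e^{i\theta})$,
\[
\int\frac{1+\bar\zeta e^{i\theta}}{1-\bar\zeta e^{i\theta}}\,d\nu_{n,s,L}(\zeta)
=\frac{2i}n\frac d{d\theta}\log E(-\theta)=W_A(\theta)+o(1)\to\sqrt{q(\theta)} .
\]
By \eqref{schwarz}, $\nu$ and $\mu_x$ have the same Fourier coefficients, so they
are equal.

\subsection{The mean density and the number of eigenvalues on $\gamma^c$}
\label{sec:density}

We have $\psi_{n,s,L}=fR/n$. Formula \eqref{sine} with $u=v=0$ holds for every
sequence $\theta_n$ converging to an interior point of the support. This gives
uniform convergence on compact subsets of the interior.

Let $\theta$ range over a compact subset of $L<|\theta|<\pi-T$. For fixed $y>0$,
\eqref{ode} and \eqref{outer} give, uniformly in $\theta$,
\[
\psi_{n,s,L}(\theta)=s\det(Y,MY)\le Cs|Y(\theta)|^2\le Cs|Y(\theta+iy)|^2
=e^{n(U(\theta+iy)-x+o(1))}.
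\]
For small $y$ this tends to $0$ uniformly, by \eqref{EL}.

The probability densities $\psi_{n,s,L}$ thus converge almost everywhere to the
probability density $\psi_{x,L}$. By Scheff\'e's lemma they converge in $L^1$. This
gives $\mu_{n,s,L}\to\mu_x$ and
$\frac1n\mathbb E\,\mathcal N=\mu_{n,s,L}(\gamma^c)\to\Omega_x$.

Since $K_n$ is a projection kernel,
$\Var\mathcal N=\iint_{\gamma\times\gamma^c}|K_n|^2\,d\theta\,dt$. By \eqref{CD},
\[
|e^{i\theta}-e^{it}|^2\,|K_n(e^{i\theta},e^{it})|^2\le f(\theta)|E(\theta)|^2f(t)|E(t)|^2 .
\]
So pairs of points at distance at least $\delta$ contribute at most $4/\delta^2$.
For the other pairs, $e^{it}$ lies in the $\delta$-neighbourhood $\Gamma_\delta$ of
$\{e^{\pm iL}\}$, and they contribute at most $n\mu_{n,s,L}(\Gamma_\delta)$. Hence
$\limsup\frac1n\Var\mathcal N\le\mu_x(\Gamma_\delta)$, which tends to $0$ with
$\delta$. \qed

\subsection{The sine kernel}

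Part 1 of Theorem \ref{thm:kernel} is \eqref{sine} with $\tau=\cos T$. The phase
factors in parts 1 and 3 come from \eqref{CD}. Since $K(-\theta,-t)=K(\theta,t)$,
it suffices to treat the upper signs in parts 2 and 3.

\subsection{The Bessel kernel}

Let $c$ be as in part 2 and $\epsilon=(cn)^{-2}$. As $\det M$ has only a simple pole
at $L$, the residue of $M$ there is nilpotent. Multiply $Y$ by a rotation matrix,
depending on $n$, which makes this residue strictly upper triangular. This leaves
$K$ and $\det M$ unchanged. In the new coordinates $(Y_1,Y_2)$, uniformly in $n$,
\[
M(L+\delta)=\begin{pmatrix}\bigO(1)&\eta_n/\delta+\bigO(1)\\
\kappa_n+\bigO(\delta)&\bigO(1)\end{pmatrix},
\]
with $\eta_n$ and $\kappa_n$ bounded. Comparing residues in $4\det M=q_{\tau_n}$
gives $\eta_n\kappa_n\to c^2/4$. In particular, $1/\eta_n$ is bounded.

Since $Y$ is entire, $Y_2(L)=0$, and hence $Y_1(L)\neq0$. The function
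$Z_n(u)=(Y_1,\,n\eta_nY_2)^{\mathsf T}(L-\epsilon u)/Y_1(L)$ satisfies
\[
Z_n'=\left[\begin{pmatrix}0&1/u\\-1/4&0\end{pmatrix}+o(1)\right]Z_n,\qquad
Z_n(0)=\begin{pmatrix}1\\0\end{pmatrix},
\]
uniformly for bounded complex $u$. Let $\Lambda(r)=\max_{|u|\le r}|Z_n(u)|$. For
large $n$, the second row gives $|Z_{n,2}(u)|\le|u|\Lambda(|u|)$, and then
$|Z_n'(u)|\le2\Lambda(|u|)$. By Gronwall's inequality, the $Z_n$ are locally
bounded. Every limit point has the form $(g,ug')^{\mathsf T}$ with $g$ entire,
$(ug')'=-g/4$ and $g(0)=1$. Comparing Taylor coefficients gives $g(u)=J_0(\sqrt u)$.

By \eqref{local}, there are numbers $\rho_n$ with
$\rho_n\epsilon K(L-\epsilon u,L-\epsilon v)\to\mathcal K^{\rm Be}(u,v)$. By
\eqref{tau}, $\epsilon R(L)\to\frac14=\mathcal K^{\rm Be}(0,0)$. So $\rho_n\to1$,
which proves part 2.

\subsection{The Airy kernel}

Let $c$ be as in part 3, $\epsilon=(cn)^{-2/3}$ and $\theta_n=-\pi+\arccos\tau_n$.
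Then $\det M(\theta_n)=0$, so $M(\theta_n)$ is nilpotent. After a rotation as above,
\[
M(\theta_n+\delta)=\begin{pmatrix}\bigO(\delta)&\eta_n+\bigO(\delta)\\
\kappa_n\delta+\bigO(\delta^2)&\bigO(\delta)\end{pmatrix},
\qquad \eta_n\kappa_n=-\tfrac14q_{\tau_n}'(\theta_n)\to c^2,
\]
with $\eta_n$ and $\kappa_n$ bounded. Let $Z_n(u)$ be the positive multiple of
$(Y_1,\,n\epsilon\eta_nY_2)^{\mathsf T}(\theta_n+\epsilon u)$ with $|Z_n(0)|=1$. Since
$n\epsilon^2\to0$ and $c^2n^2\epsilon^3=1$,
\[
Z_n'=\left[\begin{pmatrix}0&1\\u&0\end{pmatrix}+o(1)\right]Z_n
\]
locally uniformly. So every subsequence has a further subsequence along which
$Z_n\to(g,g')^{\mathsf T}$, where $g$ is a non-zero real solution of $g''=ug$.

The component $Y_1$ is a real combination of $A$ and $B$. Hence \eqref{realzeros}
gives $\Im(g'/g)\le0$ in $\HH$. If $g$ were not a multiple of $\Ai$, we would have
$g'(u)/g(u)\sim\sqrt u$ as $u\to\infty$ along $\arg u=\pi/6$, see
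\cite[\S9.7]{NIST}. This has the wrong sign. So $g$ is a multiple of $\Ai$, and
\eqref{local} and Proposition \ref{prop:norm} give
\[
\epsilon f(\theta_n)K(\theta_n+\epsilon u,\theta_n+\epsilon v)\to\mathcal K^{\rm Ai}(u,v)
\]
locally uniformly. The limit does not depend on the subsequence, so the full
sequence converges. Finally, Proposition \ref{prop:global} gives
$\theta_n=-\pi+T+\bigO(n^{-1}\log n)$. The error is $o(\epsilon)$, so we may replace
$\theta_n$ by $-\pi+T$. This proves part 3. \qed

\end{document}
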